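# The Critical Rate for Super-Exponential Error Decay in the Gaussian Channel with Imperfect Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the AWGN channel under an expected power constraint when its outputs return to the transmitter over an imperfect memoryless link. We ask up to which rate the error probability can decay faster than exponentially in the blocklength. We answer with a single-letter formula $C_*$ for a class of links that includes quantizers, bounded additive noise, and erasures that the receiver does not observe. Below $C_*$ a doubly exponential decay is achievable, and above $C_*$ the error exponent is finite. In particular, suppose each output is fed back with probability $\rho$ and the receiver is not told which ones. A doubly exponential decay was known to be possible at some positive rates when $\rho>1/2$. We show that the critical rate is zero for $\rho\le 1/2$, and that for $\rho>1/2$ it equals the capacity of the Gaussian channel under worst-case contamination of a fraction $1-\rho$ of its outputs.

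## I. Introduction

The capacity $C$ of the AWGN channel is the same with and without feedback, but its reliability is not. Without feedback, the error probability at a positive rate falls only exponentially in the blocklength [1]. With perfect feedback and an expected power constraint it can fall doubly exponentially [2], or with any higher exponential order [3], [4]. This gain is fragile: Gaussian noise of any variance on the feedback link makes the error exponent finite again [5].

Mirghaderi, Goldsmith and Weissman [6] located the boundary between these two behaviors for a noiseless coded link of limited rate. In their scheme the receiver returns its tentative decision, so the transmitter detects every error. Errors are exponentially rare, so each can be repaired with exponentially large power at negligible average cost. They also showed that the exponent is finite when the feedback rate is below the data rate.

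We apply this idea to a different problem, in which the link is uncoded and corrupts the outputs. The transmitter then does not know what the receiver saw, and in general the receiver does not know what the transmitter saw. We determine the largest rate at which the transmitter can nevertheless detect every error. It is

$$C_*=\sup_X\inf_{Y'}I(X;Y'),$$

where $Y'$ ranges over all replacements of the channel output that the feedback cannot rule out. We prove that the error exponent is finite above $C_*$ for every memoryless link. We prove doubly exponential decay below $C_*$ when each feedback symbol confines the output to an interval and the link can confirm a single bit.

For intermittent feedback, the critical rate turns out to be discontinuous in the feedback probability $\rho$. It jumps away from zero at $\rho=1/2$, and beyond that point it is $\rho C-h_b(\rho)+o(1)$ at high power.

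Each of our three examples has been studied before. Martins and Weissman [7] obtained doubly exponential decay with uniformly quantized feedback, and with bounded feedback noise of arbitrary law when a symbol-by-symbol feedback encoder is allowed. Their rates approach $C$ as the corruption vanishes. Bunte, Lapidoth and Palzer [8] found the critical rate $\rho C$ for intermittent feedback when the receiver knows which outputs were fed back. The closest work is that of Palzer [9], who removed this knowledge. He showed that the decay is at most exponential for $\rho<1/2$, and that doubly exponential decay is possible at some positive rates for $\rho>1/2$. To our knowledge, the critical rate was not known in his model, nor for a fixed quantizer or a fixed bounded noise.

Several of our tools are borrowed. Boosted retransmission is taken from [6] and goes back to [3]. Shrinking blocks that are decoded backwards are due to Ahlswede [10] and to Ooi and Wornell [11]. Telling the receiver how to avoid doubtful positions is an idea from codes for localized errors [12]. Our one-bit condition is modeled on that of Kiefer and Wolfowitz [13], and our converse is a change of measure in the style of [14], [15]. The step that makes the bounds meet is a family of symbol-by-symbol decoders obtained by coloring an interval graph.

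Section II gives the model. Sections III and IV treat rates below and above $C_*$. Sections V and VI evaluate the critical rate for the examples, and Section VII concludes. All proofs are in the Appendix.

**Notation.** Logarithms are natural, and $\log^k$ is the $k$-fold iterated logarithm. We write $H$, $h$, $h_b$ and $D$ for entropy, differential entropy, binary entropy and relative entropy. The standard Gaussian law is $\gamma$ and its density is $\varphi$.

## II. System Model

The forward channel is $Y_i=X_i+N_i$, with $N_i$ i.i.d. $\mathcal N(0,1)$. The feedback link is a Markov kernel $K$ from $\mathbb R$ to a standard Borel space. After time $i$ the transmitter observes $Z_i\sim K(\cdot|Y_i)$, drawn independently of the past given $Y_i$. The receiver observes only $Y^n$.

The message $m$ is uniform on $\lceil e^{nR}\rceil$ values. A code consists of encoding functions $X_i=f_i(m,Z^{i-1})$ and a decoder $\hat m(Y^n)$, subject to

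$$E\sum_{i=1}^nX_i^2\le nP,$$

where $P>0$. The capacity is $C=\frac12\log(1+P)$. Let $P_e(n,R)$ be the infimum of $\Pr\{\hat m\ne m\}$ over all codes, and put

$$E_1(R)=\limsup_{n}\frac{-\log P_e(n,R)}{n},\qquad E_L(R)=\liminf_n\frac{\log^{L-1}(-\log P_e(n,R))}{n}\quad(L\ge2).$$

The **critical rate** is $R_c=\sup\{R>0:E_1(R)=\infty\}$, with $\sup\emptyset=0$.

Let $\mu_x$ be the law of $(Y,Z)$ for input $x$, and write $\mu_x(dy,dz)=\nu_x(dz)\pi_x(dy|z)$ and $\pi=\pi_0$. Since $d\mu_x/d\mu_0=e^{xy-x^2/2}$, the null sets of $\mu_x$ do not depend on $x$, and we may take $\pi_x(dy|z)\propto e^{xy}\pi(dy|z)$. Thus $\pi(\cdot|z)$ tells which outputs remain possible after $z$ is observed.

We use two properties of a link.

- It is an **interval link** if, for almost every $z$, the law $\pi(\cdot|z)$ is either a point mass or equivalent to Lebesgue measure on an interval $(a(z),b(z))$, possibly unbounded. We also require that the laws of $a(Z)$ and $b(Z)$ have no singular continuous part.
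- It is **separating** if there are inputs $x_0,x_1$ and a Borel set $\Gamma$ such that

$$\nu_{x_1}\{z:\pi(\Gamma|z)=1\}+\nu_{x_0}\{z:\pi(\Gamma|z)=0\}>1.\tag{1}$$

Let a random input $X$ produce $(Y,Z)$. A **substitute** for input $X$ is a random variable $Y'$, jointly distributed with $(X,Z)$, such that the law of $(X,Y',Z)$ is absolutely continuous with respect to that of $(X,Y,Z)$. It is **bounded** if the corresponding density is bounded. Define

$$I_*(X)=\inf_{Y'}I(X;Y'),\qquad C_*=\sup_{X:\,EX^2\le P}I_*(X),\tag{2}$$

where the infimum is over all substitutes.

## III. $R<C_*$: Super-Exponential Error Decay

**Theorem 1.** *For a separating interval link and $0<R<C_*$, we have $E_2(R)>0$.*

*Proof.* See Appendix.

When the link never distorts the output by more than a fixed amount, every exponential order can be reached.

**Theorem 2.** *Consider an interval link with real output and $|Z-Y|\le v$ almost surely, for some constant $v$. Then $E_L(R)>0$ for all $0<R<C_*$ and all $L\ge2$.*

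*Proof.* See Appendix.

Call a code **certified** if the transmitter has an alarm, determined by $(m,Z^n)$, such that a decoding error without an alarm has probability zero. If the alarm is exponentially rare, the boosted retransmission of [6] gives a doubly exponential decay. The task is therefore to build certified codes at all rates below $C_*$.

Our transmitter does this by choosing the decoder after the transmission. It first sends data without redundancy, at about $H(X)$ nats per symbol. The feedback confines each output to an interval. The transmitter then searches a fixed list for a symbol-by-symbol decoder that recovers the data wherever the outputs lie in these intervals.

We show that the index of such a decoder needs only about $H(X)-I_*(X)$ nats per symbol. The index is sent in a shorter block by the same method, and so on. The last index is short, and is protected by a low-rate code built from (1). The net rate approaches $I_*(X)$.

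## IV. $R>C_*$: Exponential Error Decay

**Theorem 3.** *For every feedback link and every $R>C_*$, we have $E_1(R)<\infty$. Consequently, $R_c=C_*$ for every separating interval link.*

*Proof.* See Appendix.

The proof replaces each output by a substitute and leaves the feedback untouched. The transmitter sees nothing unusual, so it uses its usual power. The receiver obtains fewer than $nR$ nats and fails with probability bounded away from zero. The replacement costs only $O(n)$ in relative entropy.

For example, if the link adds noise with an everywhere positive density, then an independent Gaussian variable is a substitute and $C_*=0$. At positive rates, the finiteness result of [5] therefore holds for every such noise, however light its tails.

The interval assumption cannot be dropped from Theorem 1.

**Theorem 4.** *There are a separating link with five outputs and a power $P$ for which $R_c<C_*$.*

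*Proof.* See Appendix.

## V. Intermittent Feedback

In the model of [9], $Z=Y$ with probability $\rho$, and otherwise $Z$ is an erasure symbol. The erasures are independent of the outputs.

**Theorem 5.** *If $\rho\le1/2$, then $R_c=0$. If $\rho>1/2$, then*

$$R_c=\sup_{X:\,EX^2\le P}\ \inf_J\ I(X;Y'),\qquad p_{Y'|X}(y|x)=\rho\,\varphi(y-x)+(1-\rho)J(y|x),\tag{3}$$

*where $J$ ranges over all conditional densities. In this case*

$$0\le R_c-\big(\rho C-h_b(\rho)\big)\le\sqrt2\,(1+P)^{-1/4}.\tag{4}$$

*Moreover, $\inf_{\rho>1/2}R_c>0$ for every $P>0$.*

*Proof.* See Appendix.

The channels in (3) form Huber's contamination neighborhood [16] of the Gaussian channel. Although the forward noise is Gaussian, an output that the transmitter has not seen must be treated as if an adversary had chosen it. Comparing (4) with [8], the receiver's ignorance of the erasure pattern costs exactly $h_b(\rho)$ nats per channel use in the limit of high power.

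## VI. Quantized Feedback and Bounded Feedback Noise

**Theorem 6.**

*(a) Let $Z$ identify the cell containing $Y$ in a partition of $\mathbb R$ into two or more intervals of positive length. Then $R_c=C_*=\sup_{EX^2\le P}I(X;Z)$.*

*(b) Let $Z=Y+V$, where $V$ is independent noise whose density is positive on $(-v,v)$ and zero elsewhere. Let $h_V$ be the supremum of $h(T)$ over all $T$ that have a joint density with $N+V$ and satisfy $|T-N-V|<v$. Then $R_c=C_*$, and*

$$\tfrac12\log(2\pi eP)-h_V\le R_c\le\tfrac12\log\big(2\pi e(P+(1+2v)^2)\big)-h_V.$$

*In particular,*

$$\lim_{P\to\infty}(C-R_c)=h_V-\tfrac12\log(2\pi e)\ge\tfrac12\log\Big(1+\frac{2v^2}{\pi e}\Big).$$

*Proof.* See Appendix.

For a uniform quantizer, and for the link in (b), Theorem 2 also applies. Every exponential order is then achievable below $R_c$, and only the first is achievable above it.

## VII. Summary and Discussion

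For separating interval links, super-exponential error decay is possible below $C_*$ and impossible above it. This determines the critical rate for intermittent feedback at every $\rho$ and $P$, for every interval quantizer, and for bounded additive noise of known positive density. As in [6], the deciding question is whether the transmitter can detect every error.

We have not treated the rate $R=C_*$ itself, or found the values of the finite exponents on either side. For links outside our class we have only the upper bound $R_c\le C_*$ in general. The example behind Theorem 4 involves the Shannon capacity of a graph, which suggests that a formula covering all links will be hard to find.

## VIII. Appendix

We use the following consequence of data processing. For laws $\mathbb P,\mathbb P'$ and an event $\mathcal E$,

$$\mathbb P'(\mathcal E)\log\frac1{\mathbb P(\mathcal E)}\le D(\mathbb P'\|\mathbb P)+\log2.\tag{5}$$

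The first two lemmas hold for every link.

**Lemma 1.** *Let $X$ have finite support $\mathcal X$. Let $\mathcal Q$ be the set of Borel functions $q(x|y)$ with $\inf q>0$ and $\sum_xq(x|y)\le1$. Let $q_*(x|z)$ be the essential infimum of $q(x|\cdot)$ under $\pi(\cdot|z)$. Then*

$$I_*(X)=H(X)+\sup_{q\in\mathcal Q}E\log q_*(X|Z),$$

*and the infimum in (2) may be restricted to bounded substitutes.*

*Proof.* We have $q(X|Y)\ge q_*(X|Z)$ almost surely. By absolute continuity the same holds with any substitute $Y'$ in place of $Y$. Since $E\log q(X|Y')\le-H(X|Y')$, this proves "$\ge$".

For the other direction, fix $0<\delta<1/|\mathcal X|$. The set $\mathcal Q_\delta=\{q\in\mathcal Q:q\ge\delta\}$ is convex, closed and bounded in $L^2(\gamma)^{\mathcal X}$, hence weakly compact. Bounded substitutes correspond to the convex set of bounded functions $j(x,y,z)\ge0$ with $\int j\,d\pi_x(\cdot|z)=1$. Put

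$$F(q,j)=E[j(X,Y,Z)\log q(X|Y)].$$

This is affine in $j$. In $q$ it is concave, and it is norm continuous by the Cauchy–Schwarz inequality, so it is weakly upper semicontinuous.

Fan's theorem [17] allows the exchange of maximum and infimum for a function that is concave and upper semicontinuous on a compact convex set in one variable and convex in the other. Hence

$$\max_{q\in\mathcal Q_\delta}\inf_jF=\inf_j\max_{q\in\mathcal Q_\delta}F.$$

On the right, the choice $q(x|y)=\delta+(1-\delta|\mathcal X|)\Pr\{X=x|Y'=y\}$ gives

$$\max_qF\ge-H(X|Y')+\log(1-\delta|\mathcal X|).$$

On the left, take $j_t=q(x|y)^{-t}/\int q(x|\cdot)^{-t}d\pi_x(\cdot|z)$, which is at most $\delta^{-t}$. As $t\to\infty$, the mean of $\log q(x|\cdot)$ under this tilted law tends to $\log q_*(x|z)$. By bounded convergence, $\inf_jF\le E\log q_*(X|Z)$.

Letting $\delta\to0$ proves "$\le$", using bounded substitutes only. ∎

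**Lemma 2.** *For every $\epsilon>0$ there is a map $x\mapsto\hat x$, with finite range and $|\hat x|\le|x|$, having the following property. Suppose $EX^2\le P$, and the input $\hat X$ has a substitute $\hat Y'$ with density at most $B$. Then $X$ has a substitute $Y'$ with*

$$I(X;Y')\le I(\hat X;\hat Y')+\epsilon,$$

$$D(\mathbb P_{XY'Z}\|\mathbb P_{XYZ})\le B':=\log(1+B)+(1+B)(P/2+\sqrt P).$$

*Proof.* If $|x|\le1/\delta$, round $x$ toward zero to a multiple of $\delta$. Otherwise put $\hat x=0$.

Given $X=x$, couple $Y\sim\mathcal N(x,1)$ and $\hat Y\sim\mathcal N(\hat x,1)$ maximally. Pass both through $K$, taking $Z=\hat Z$ when $Y=\hat Y$. Let $W=\mathbf 1\{Y\ne\hat Y\}$, and put $\beta(x)=\Pr\{W=1|X=x\}$. Then $\beta:=E\beta(X)\le\delta+\delta^2P$.

Draw $\hat Y'$ from its conditional law given $(\hat X,\hat Z)$. Set $Y'=\hat Y'$ if $W=0$, and $Y'=Y$ if $W=1$.

Given $X=x$, the law of $(Y',Z)$ is at most $\mu_x+B\mu_{\hat x}$. Its density with respect to $\mu_x$ is thus at most $1+B\Lambda$, where $\Lambda=d\mu_{\hat x}/d\mu_x$. We have $\log(1+B\Lambda)\le\log(1+B)+|\log\Lambda|$. Since $|x-\hat x|\le|x|$, the mean of $|\log\Lambda|$ under either $\mu_x$ or $\mu_{\hat x}$ is at most $x^2/2+|x|$. This gives the divergence bound.

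Conditioning on $W$ changes a mutual information by at most $h_b(\beta)$, and $X\to\hat X\to\hat Y'$ is a Markov chain. Therefore

$$\begin{aligned}I(X;Y')&\le h_b(\beta)+(1-\beta)I(X;\hat Y'|W=0)+\beta I(X;Y|W=1)\\&\le2h_b(\beta)+I(\hat X;\hat Y')+\beta I(X;Y|W=1).\end{aligned}$$

For the last term, suppose $\beta>0$. Then $h(Y|W=1)\le\frac12\log(2\pi e(1+P)/\beta)$. Given $X=x$ and $W=1$, the density of $Y$ is at most $1/(\sqrt{2\pi}\beta(x))$. Convexity of $t\log t$ then gives $h(Y|X,W=1)\ge\log(\sqrt{2\pi}\beta)$. So the last term is at most $\frac\beta2\log(e(1+P)/\beta^3)$.

A small $\delta$, depending only on $\epsilon$ and $P$, completes the proof. ∎

By Lemmas 1 and 2, the supremum in (2) may be restricted to inputs with finite support. The next lemma supplies the decoders.

**Lemma 3.** *Let $g(x,c)$, for $x\in\mathcal X$ and $c\in\{1,\dots,k\}$, be nonnegative integers with $\sum_xg(x,c)\le G$ for all $c$. There are maps $\psi_1,\dots,\psi_G:\{1,\dots,k\}\to\mathcal X$ with the following property. For every $x$ and every nonempty set $A$ of consecutive indices, at least $\min_{c\in A}g(x,c)$ of the maps equal $x$ on all of $A$.*

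*Proof.* For each $x$ and each level $t\ge1$, split $\{c:g(x,c)\ge t\}$ into maximal runs of consecutive indices. Call each run a tile with label $x$, counting tiles from different pairs $(x,t)$ as different. Each $c$ lies in $\sum_xg(x,c)\le G$ tiles.

Color the tiles in order of their left ends. When a tile is reached, all earlier tiles that meet it contain its left end, so there are at most $G-1$ of them. Hence $G$ colors suffice to make tiles of equal color disjoint.

Let $\psi_u(c)$ be the label of the tile of color $u$ that contains $c$, and let it be arbitrary if there is none. For each $t\le\min_{c\in A}g(x,c)$, one tile of label $x$ and level $t$ contains $A$. These tiles meet, so their colors are distinct. Each such color gives a map equal to $x$ on $A$. ∎

### Proof of Theorem 1

By Lemmas 1 and 2, there are an input $X$ with finite support and $EX^2\le P$, and a function $q\in\mathcal Q$, such that $H(X)+E\log q_*(X|Z)>R$.

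**Step 1: finitely many output cells.** Enumerate the finite atoms of the laws of $a(Z)$ and $b(Z)$. For an integer $t$, cut $\mathbb R$ into half-open cells at the first $t$ of these atoms and at the multiples of $2^{-t}$ in $[-t,t]$. Let $q_t(x|c)$ be the $\gamma$-average of $q(x|\cdot)$ over the cell $c$.

If $\pi(\cdot|z)$ is a point mass, let $A_t(z)$ consist of the cell containing that point. Otherwise let it consist of the cells that meet $(a(z),b(z))$. In both cases the cells are consecutive. Under every input, the cell of $Y$ belongs to $A_t(Z)$ almost surely.

We claim that, for each $x$,

$$\liminf_{t\to\infty}\ \min_{c\in A_t(Z)}q_t(x|c)\ge q_*(x|Z)\quad\text{almost surely.}\tag{6}$$

In the point mass case the point is $Y$. It is almost surely a Lebesgue point of $q(x|\cdot)$, which gives (6).

In the interval case, every cell contained in $[a,b]$ has average at least $q_*(x|Z)$. Any other cell of $A_t(Z)$ has a finite endpoint $a$ or $b$ in its interior. If that endpoint is an atom, it is eventually a cut point, and no such cell remains.

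If the endpoint is not an atom, it is almost surely a Lebesgue point, because the rest of its law is absolutely continuous. The averages over its cell then have the same limit as the averages over shrinking intervals adjacent to it inside $(a,b)$. The latter are at least $q_*(x|Z)$. This proves (6).

Since $q_t\ge\inf q>0$, Fatou's lemma applies. Fix a large $t$, number its cells $1,\dots,k$ from left to right, and write $A=A_t$. Then fix a large integer $G$ and put $g=\lfloor Gq_t\rfloor\ge1$. With

$$w(x,A)=-\log\min_{c\in A}\frac{g(x,c)}G\in[0,\log G],\qquad\bar w=E\,w(X,A(Z)),$$

we obtain $H(X)-\bar w>R$. Choose constants

$$\bar w<w'<H_2<H_1<H(X)\quad\text{with}\quad H_1-H_2>R.$$

Let $\psi_1,\dots,\psi_G$ be the maps of Lemma 3.

**Step 2: one block.** Let $\mathcal T_\ell\subset\mathcal X^\ell$ be a type class whose type tends to the law of $X$. For large $\ell$ it has at least $\lceil e^{\ell H_1}\rceil$ words, each of energy at most $\ell(P+o(1))$.

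Call a pair $(x^\ell,A^\ell)$ *good* if $\sum_iw(x_i,A_i)\le\ell w'$. Say that $u^\ell\in\{1,\dots,G\}^\ell$ *fits* the pair if $\psi_{u_i}$ equals $x_i$ on all of $A_i$, for every $i$. By Lemma 3, a uniformly random word fits a given good pair with probability at least $e^{-\ell w'}$.

Draw $\lceil e^{\ell H_2}\rceil$ such words independently. The probability that some good pair is fitted by none of them is at most

$$(|\mathcal X|k^2)^\ell\exp\big(-e^{\ell(H_2-w')}\big),$$

which is below one for large $\ell$. Fix a list $\mathcal U_\ell$ of this size that fits every good pair.

When a word $x^\ell\in\mathcal T_\ell$ is sent, the sets $A_i=A(Z_i)$ are independent. By Hoeffding's inequality, the pair fails to be good with probability exponentially small in $\ell$, uniformly over $\mathcal T_\ell$. If the pair is good, the transmitter can find a word $u^\ell\in\mathcal U_\ell$ that fits it. A receiver that knows $u^\ell$ then recovers every $x_i$ almost surely, by applying $\psi_{u_i}$ to the cell of $Y_i$.

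**Step 3: a certified code of positive rate.** Let $p_1$ and $p_0$ be the two terms in (1), and choose $\tau$ with $1-p_0<\tau<p_1$. To send a bit $\sigma$, repeat $x_\sigma$ a fixed number $r$ of times. The receiver reads 1 if more than $\tau r$ outputs lie in $\Gamma$, and reads 0 otherwise.

The transmitter regards the bit as *confirmed* in either of two cases:

- $\sigma=1$, and more than $\tau r$ feedback symbols have $\pi(\Gamma|Z_i)=1$;
- $\sigma=0$, and at least $(1-\tau)r$ feedback symbols have $\pi(\Gamma|Z_i)=0$.

A confirmed bit is almost surely read correctly. Fix $r$ so that either bit is confirmed with probability at least $15/16$.

By the Gilbert bound, for every length $n'$ there is a binary code with minimum distance at least $n'/4$ and at least $e^{n'/8}$ words. Send its bits as above, and raise the alarm if at least $n'/8$ of them are unconfirmed. The alarm has probability at most $e^{-n'/128}$. Without an alarm, minimum distance decoding is almost surely correct.

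**Step 4: chaining the blocks.** Put $\lambda=H_2/H_1<1$ and $\theta=R/(H_1-H_2)<1$. For a constant $s$, use $s$ blocks of lengths

$$\ell_1=\lceil nR/H_1\rceil,\qquad\ell_{j+1}=\lceil\lambda\ell_j\rceil.$$

Block 1 carries the message as a word of $\mathcal T_{\ell_1}$. Block $j+1$ carries, as a word of $\mathcal T_{\ell_{j+1}}$, the index of the first word of $\mathcal U_{\ell_j}$ that fits block $j$. This is possible because $\ell_{j+1}H_1\ge\ell_jH_2$. If a block is not good, the transmitter raises the alarm and continues with index 1. The $s$ blocks have total length at most $\theta n+O(1)$ and energy at most $(\theta+o(1))nP$.

The index for block $s$ is sent with the code of Step 3, using $n'=8\lambda^snR+O(1)$. Choose $s$ so that, for large $n$, this takes at most $(1-\theta)n/3$ channel uses and energy at most $(1-\theta)nP/3$.

The receiver decodes the last index, and then blocks $s,s-1,\dots,1$ in turn. This gives a tentative decision, which is almost surely correct if no alarm was raised. There is a fixed number of parts, each of length proportional to $n$. So the alarm has probability at most $\alpha_1=e^{-\zeta n}$, for some $\zeta>0$ and all large $n$.

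**Step 5: boosted retransmission.** At least $(1-\theta)n/2$ channel uses remain. Write the message as a word of length $\lfloor(1-\theta)n/2\rfloor$ over $\{1,\dots,\kappa\}$, where $\kappa$ is a large enough constant. Put $d_1=\alpha_1^{-1/4}$. After an alarm the transmitter sends this word multiplied by $d_1$, and otherwise it sends zeros. The expected energy of this phase is at most $\alpha_1n\kappa^2d_1^2\to0$, so the power constraint holds for large $n$.

The receiver rounds each $Y_i/d_1$ to the nearest integer. It keeps its tentative decision if all the results are zero, and otherwise it reads the message from them. Up to a null event, an error requires $|N_i|\ge d_1/2$ somewhere in this phase. Hence

$$P_e(n,R)\le2n\exp\big(-e^{\zeta n/2}/8\big).\qquad∎$$

### Proof of Theorem 2

The link is separating: take $\Gamma=(0,\infty)$ and $x_1=-x_0$ large. Keep Steps 1–4 above, and call their alarm "alarm 1". Divide the remaining time into $L-1$ phases of equal length, enlarging $\kappa$ accordingly. Define

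$$d_j=\alpha_j^{-1/4},\qquad\alpha_{j+1}=\exp(-d_j^2/10).$$

Phase $j$ repeats Step 5 with spacing $d_j$ and alarm $j$, and updates the receiver's decision. Alarm $j+1$ is raised if $|Z_i-X_i|\ge d_j/2-v$ at some time in phase $j$, whether or not alarm $j$ was raised. This requires $|N_i|\ge d_j/2-2v$, so for large $n$ it has probability at most $\alpha_{j+1}$. The expected energy of each phase therefore tends to zero.

If alarm $j+1$ is not raised, phase $j$ is read correctly. It then either delivers the message or shows that alarm $j$ was not raised. By induction, the decision after phase $j$ is almost surely correct unless alarm $j+1$ is raised.

Thus $P_e(n,R)\le\alpha_L$. The recursion gives $\log^{L-1}(-\log\alpha_L)/n\to\zeta/2$. ∎

### Proof of Theorem 3

Put $\epsilon=(R-C_*)/4$ and take the map of Lemma 2. The laws on its finite range with second moment at most $P$ form a compact set. For each such law, Lemma 1 gives a bounded substitute with mutual information below $C_*+\epsilon$. Extend its conditional law to letters $x$ of probability zero by using $\pi_x$.

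For a fixed channel with a finite input alphabet, mutual information is continuous in the input law. The same conditional law therefore works in a neighborhood, and a finite cover gives one density bound $B$ for the whole set. By Lemma 2, every $X$ with $EX^2\le P$ has a substitute with

$$I(X;Y')\le C_*+2\epsilon,\qquad D(\mathbb P_{XY'Z}\|\mathbb P_{XYZ})\le B',\tag{7}$$

where $B'$ does not depend on $X$.

Consider any code of length $n$. Let the law of $X$ be the average of the laws of $X_1,\dots,X_n$, and let $J(dy|x,z)$ be the conditional law of a substitute satisfying (7). Given $m$, and with $x_i=f_i(m,z^{i-1})$, define

$$\mathbb P=\prod_i\nu_{x_i}(dz_i)\,\pi_{x_i}(dy_i|z_i),\qquad\mathbb P'=\prod_i\nu_{x_i}(dz_i)\,J(dy_i|x_i,z_i).$$

The message is uniform under both laws, and $\mathbb P$ is the true law. The triple $(m,X^n,Z^n)$ has the same distribution under both. Hence

$$D(\mathbb P'\|\mathbb P)=\sum_iE\,D\big(J(\cdot|X_i,Z_i)\,\|\,\pi_{X_i}(\cdot|Z_i)\big)\le nB'.$$

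Under $\mathbb P'$, the output $Y_i$ depends on $(m,Y^{i-1})$ only through $X_i$, by a channel that does not depend on $i$. The chain rule and concavity in the input law give, under $\mathbb P'$,

$$I(m;Y^n)\le\sum_iI(X_i;Y_i)\le nI(X;Y')\le n(R-2\epsilon).$$

By Fano's inequality, $\mathbb P'\{\hat m\ne m\}\ge\epsilon/R$ once $n\epsilon\ge\log2$. Now (5) gives $E_1(R)\le RB'/\epsilon$. The second assertion follows from Theorem 1. ∎

### Proof of Theorem 4

For $d\ge1$, let $c(y)\in\{0,\dots,4\}$ be the index of the point of $\{0,d,\dots,4d\}$ nearest to $y$. Let $Z=c(Y)$ with probability $1-\epsilon$, and $Z=c(Y)-1 \pmod 5$ with probability $\epsilon\in(0,1/2)$. Put $P=16d^2$. For large $d$ and small $\epsilon$ the link is separating, with $\Gamma=c^{-1}\{0,1\}$, $x_1=0$ and $x_0=2d$.

Let $X$ be uniform on the five points. Every substitute has $c(Y')\in\{Z,Z+1\}$ modulo 5, so $H(X|Y')\le H(X|Z)+\log2$. For large $d$ and small $\epsilon$ it follows that

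$$C_*\ge\log\tfrac52-H(X|Z)>\tfrac12\log5.$$

Now take any code of rate $R>\frac12\log5$. At least half of the messages have expected energy at most $2nP$. For each of them choose a feedback sequence $z(m)$ along which the energy is at most $2nP$.

Lovász [18] proved that among more than $5^{n/2}$ sequences in $\mathbb Z_5^n$ there are two that are equal or adjacent modulo 5 in every coordinate. For large $n$, therefore, some pair $z(m),z(m')$ with $m\ne m'$ is compatible with a common sequence of cells.

The product of these cells contains a unit cube within distance $O(\sqrt n)$ of the origin. On this cube, the output density under each of the two messages is at least $\epsilon^ne^{-O(n)}$. The average error probability is thus at least $e^{-O(n)}$, and $R_c\le\frac12\log5$. ∎

### Proof of Theorem 5

**The case $\rho\le1/2$.** For $\rho<1/2$ the conclusion is due to Palzer [9]. The following argument also covers $\rho=1/2$.

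Take a code with error probability $p$ and at least four messages. By Markov's inequality there are two messages $m,\tilde m$, each with expected energy at most $4nP$ and error probability at most $4p$.

Let $(S_i,\tilde S_i)$ be i.i.d. pairs of Bernoulli$(\rho)$ variables with $S_i\tilde S_i=0$. Let $X_i$ be the input for $m$ when the outputs at times with $S_j=1$ are fed back. Define $\tilde X_i$ likewise from $\tilde m$ and $\tilde S$. Under $\mathbb P_1$, $\mathbb P_2$ and $\mathbb P_0$, let $Y_i$ be conditionally Gaussian with unit variance and respective means

$$X_i,\qquad\tilde X_i,\qquad S_iX_i+\tilde S_i\tilde X_i.$$

The first two laws describe the true system for $m$ and for $\tilde m$. Under $\mathbb P_0$, the feedback of each encoder has its true law. So, for $j=1,2$,

$$D(\mathbb P_0\|\mathbb P_j)\le E_0\sum_i(X_i^2+\tilde X_i^2)\le8nP.$$

One of the events $\{\hat m\ne m\}$ and $\{\hat m\ne\tilde m\}$ has $\mathbb P_0$-probability at least $1/2$. By (5), $E_1(R)\le16P$ for every $R>0$.

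**The case $\rho>1/2$.** The law $\pi(\cdot|z)$ is a point mass or $\gamma$, so this is an interval link. With $\Gamma=(0,\infty)$ and $x_1=-x_0\to\infty$, the left side of (1) tends to $2\rho$, so the link is separating. A substitute must equal $Z$ when there is no erasure, and may have any conditional density otherwise. Theorem 3 gives (3).

For the lower bound in (4), let $X\sim\mathcal N(0,P)$ and let $S$ indicate an erasure. Then

$$I(X;Y')\ge I(X;Y'|S)-h_b(\rho)\ge\rho C-h_b(\rho).$$

The upper bound is immediate for $\rho=1$. Otherwise let $J(\cdot|x)$ be the $\mathcal N(0,1+P)$ density $f$. Put $\varphi_x=\varphi(\cdot-x)$ and $\bar\rho=1-\rho$. Then

$$\begin{aligned}D(\rho\varphi_x+\bar\rho f\,\|\,f)={}&\rho D(\varphi_x\|f)-h_b(\rho)\\&+\int\rho\varphi_x\log\Big(1+\frac{\bar\rho f}{\rho\varphi_x}\Big)+\int\bar\rho f\log\Big(1+\frac{\rho\varphi_x}{\bar\rho f}\Big).\end{aligned}$$

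Since $\log(1+t)\le\sqrt t$, the two integrals sum to at most

$$2\sqrt{\rho\bar\rho}\int\sqrt{\varphi_xf}\le\sup\sqrt f\int\sqrt\varphi=\sqrt2\,(1+P)^{-1/4}.$$

The information $I(X;Y')$ is at most $E\,D(\rho\varphi_X+\bar\rho f\|f)$, and $E\,D(\varphi_X\|f)\le C$. This proves (4).

Finally, let $X$ take the values $-4,0,4$ with probabilities $\eta,1-2\eta,\eta$, where $\eta=\min(1/3,P/32)$. For any $\rho>1/2$ and any $J$, each input gives probability at least $0.47$ to the set of outputs nearest to it. One of these three sets has unconditional probability at most $1/3$. Pinsker's inequality gives $I(X;Y')\ge2\eta(0.13)^2$, which does not depend on $\rho$. ∎

### Proof of Theorem 6

Both links are interval links. They are separating, with $x_1=-x_0$ large and $\Gamma=(t,\infty)$, where in (a) we take $t$ to be a finite endpoint of a cell. Hence $R_c=C_*$.

(a) Every substitute lies in the cell $Z$, so $I(X;Y')\ge I(X;Z)$. Equality holds when $Y'$ is drawn from $\pi(\cdot|Z)$.

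(b) Let $X\sim\mathcal N(0,P)$. For any substitute, $T=Y'-X$ is admissible in the definition of $h_V$. Therefore

$$I(X;Y')\ge h(X)-h(T)\ge\tfrac12\log(2\pi eP)-h_V.$$

Conversely, take any input and any admissible $T$, with $(T,N+V)$ independent of $X$. The pair $(N,N+V)$ has a positive density on the strip $\{(t,t'):|t-t'|<v\}$, so $Y'=X+T$ is a substitute. Since $|T|\le|N|+2v$,

$$I(X;Y')\le\tfrac12\log\big(2\pi e(P+(1+2v)^2)\big)-h(T).$$

Taking the supremum of $h(T)$ gives the upper bound.

Finally, take $T=N+V+U$, with $U$ independent and uniform on $(-v,v)$. The entropy power inequality gives $h_V\ge\frac12\log(2\pi e+4v^2)$. ∎

## References

[1] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, vol. 38, 1959.

[2] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," and J. P. M. Schalkwijk, "Part II," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

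[3] A. J. Kramer, "Improving communication reliability by use of an intermittent feedback channel," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[4] R. G. Gallager and B. Nakiboğlu, "Variations on a theme by Schalkwijk and Kailath," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] Y.-H. Kim, A. Lapidoth and T. Weissman, "The Gaussian channel with noisy feedback," *Proc. IEEE ISIT*, 2007.

[6] R. Mirghaderi, A. Goldsmith and T. Weissman, "Achievable error exponents in the Gaussian channel with rate-limited feedback," arXiv:1007.1986.

[7] N. C. Martins and T. Weissman, "Coding for additive white noise channels with feedback corrupted by quantization or bounded noise," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[8] C. Bunte, A. Lapidoth and L. Palzer, "Coding for the Gaussian channel with intermittent feedback," *Proc. IEEE ISIT*, 2014.

[9] L. Palzer, "Signaling over the Gaussian channel with intermittent feedback," Technische Universität München, mediaTUM document 1251926.

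[10] R. Ahlswede, "A constructive proof of the coding theorem for discrete memoryless channels with feedback," *Trans. Sixth Prague Conf. on Information Theory*, 1971.

[11] J. M. Ooi and G. W. Wornell, "Fast iterative coding techniques for feedback channels," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[12] R. Ahlswede, L. A. Bassalygo and M. S. Pinsker, "Nonbinary codes correcting localized errors," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[13] J. Kiefer and J. Wolfowitz, "Channels with arbitrarily varying channel probability functions," *Inform. Control*, vol. 5, 1962.

[14] E. A. Haroutunian, "Lower bound for error probability in channels with feedback," *Probl. Peredachi Inf.*, vol. 13, 1977.

[15] Y.-H. Kim, A. Lapidoth and T. Weissman, "Error exponents for the Gaussian channel with active noisy feedback," arXiv:0909.4203.

[16] P. J. Huber, "A robust version of the probability ratio test," *Ann. Math. Statist.*, vol. 36, 1965.

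[17] K. Fan, "Minimax theorems," *Proc. Nat. Acad. Sci. USA*, vol. 39, 1953.

[18] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.
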